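\documentclass{siamart171218}
\usepackage{amsmath,amssymb}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{A Logarithmic Barrier for High Order Interpolation and Preconditioning on Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a simplex or a ball of dimension at least two, no choice of nodes has either of two properties that Gauss--Lobatto nodes have on a cube. First, the worst-case Sobolev error of interpolation of degree $p$ exceeds the optimal order by a factor of at least $c\sqrt{\log p}$. Second, every low order finite element or lumped mass preconditioner built on the nodes leaves a condition number of at least $c\log p$. Thus, the equivalence between finite element and spectral element matrices does not extend to triangles or tetrahedra. We also prove that enriching the polynomial space cannot restore these properties, unless the degree is raised by a fixed proportion.
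\end{abstract}

\section{Introduction}

We study {\it Lagrange interpolation} on a simplex $\Omega\subset\R^d$, $d\ge2$. Given a set of nodes $X\subset\overline\Omega$, the interpolant of $f$ is defined by
\begin{equation}\label{eq:interp}
If\in\PP_p,\qquad If=f\ \text{ on } X,
\end{equation}
where $\PP_p$ is the space of polynomials of total degree at most $p$. On a cube, with tensor product polynomials and Gauss--Lobatto nodes, spectral element methods rest on two facts. The first is the {\it optimal error estimate} \cite{BM92}
\begin{equation}\label{eq:opt}
\|f-If\|_{H^r}\le C\,p^{r-s}\|f\|_{H^s},\qquad r=0,1,
\end{equation}
for sufficiently large $s$. The second is the {\it spectral equivalence}
\begin{equation}\label{eq:equiv}
A\,|u|_r^2\le \QQ(u)\le B\,|u|_r^2\qquad\text{for all polynomials $u$ of the element},
\end{equation}
with $B/A$ independent of $p$. For $r=0$, $|u|_0$ is the $L^2$ norm and $\QQ$ is a lumped mass form \cite{CQ82}. For $r=1$, $|u|_1=\|\nabla u\|_{L^2}$ and $\QQ$ is the stiffness form of lowest order finite elements on the nodes \cite{C94,PR95}. The latter equivalence justifies the low order preconditioners that go back to Orszag \cite{O80}.

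To our knowledge, it has remained open whether {\it some} choice of nodes gives \eqref{eq:opt} or \eqref{eq:equiv} on a triangle or a tetrahedron. The question has been approached in two ways.

\smallskip
{\it (I) Optimized Nodes}:
Nodes have been computed from electrostatic, Fekete, and mapping principles \cite{H98,TWV00,W06}, and low order preconditioners on triangles have been studied numerically \cite{WPH00,CW18}. The observed condition numbers grow with $p$. Such computations cannot tell whether better nodes exist.

\smallskip
{\it (II) Enriched Spaces}:
Helenbrook \cite{H09} proved that the triangle has no Gauss--Lobatto rule with the exactness of the one-dimensional rule. Mass lumped elements therefore enlarge $\PP_p$ by polynomials of higher degree \cite{CJRT01}. This obstruction is algebraic, and it does not exclude estimates such as \eqref{eq:equiv}, which hold only up to constants.

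\smallskip
{\it (III) A Lower Bound for All Nodes}:
In this paper, we answer both questions in the negative. We make no assumption on the nodes beyond unisolvence, and we prove the following:
\begin{itemize}
\item The constant in \eqref{eq:opt} is {\it at least $c\sqrt{\log p}$} (Theorem~\ref{thm:error}).
\item The ratio $B/A$ in \eqref{eq:equiv} is {\it at least $c\log p$}, for every form $\QQ$ that is assembled from positive semidefinite element matrices of bounded size (Theorem~\ref{thm:prec}). No shape regularity is required.
\item If $\PP_p$ is enriched inside $\PP_q$, both bounds hold with $\log p$ replaced by $\log\big(p/(q-p+1)\big)$.
\end{itemize}

The proof plays two facts against each other. The functions that vanish on $X$ are preserved under multiplication by plane waves. On the other hand, near an interior point, $\PP_p$ consists of the waves whose frequencies lie in an ellipsoid, and the boundary of this ellipsoid is curved.

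Two ingredients come from elsewhere. Translating the set of frequencies while the nodes stay fixed is the mechanism used by Kozma, Nitzan, and Olevskii \cite{KNO23} to construct a set with no Riesz basis of exponentials. The weights $1/|i-j|$, combined with Hilbert's inequality, are those of the lower bound of H{\o}yer, Neerbek, and Shi \cite{HNS02} for quantum ordered search, an instance of the adversary method \cite{A02}. A related question for spherical harmonics was studied by Marzo \cite{M07}, whose negative result concerns $L^t$ norms with $t\ne2$. The flat analogue of the lumped mass problem is the existence of a Riesz basis of exponentials on a ball, and we claim no priority for qualitative statements about that problem.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:packets} constructs the test functions. In Section~\ref{sec:stability}, we prove a lower bound for the stability constant of interpolation. We apply it to the interpolation error in Section~\ref{sec:error} and to preconditioners in Section~\ref{sec:prec}. Section~\ref{sec:conclusions} lists the questions that remain.

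\section{Notation and preliminaries}\label{sec:notation}

From now on, $\Omega\subset\R^d$, $d\ge2$, is a simplex or a ball. Functions are complex valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. For $t\ge0$, $H^t(\Omega)$ is the space of restrictions of $H^t(\R^d)$, with the quotient norm $\|\cdot\|_t$. We fix real numbers $0\le r\le s$ with $s>d/2$, and we set
\[
\|f\|_{s,p}:=\|f\|+p^{-s}\|f\|_s .
\]
The interpolation inequality for Sobolev norms gives
\begin{equation}\label{eq:GN}
\|f\|_t\le C\,p^t\|f\|_{s,p},\qquad 0\le t\le s .
\end{equation}

\begin{assumption}\label{ass}
The space $V$ satisfies $\PP_p\subset V\subset\PP_q$, the set $X\subset\overline\Omega$ is unisolvent for $V$, and
\[
\Theta:=\frac{p}{q-p+1}\ge\Theta_0 ,
\]
where $\Theta_0$ is a sufficiently large constant. We denote by $I$ the interpolation operator onto $V$ at $X$.
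\end{assumption}

The case \eqref{eq:interp} is $q=p$, for which $\Theta=p$. The constants $c$, $C$, and $\Theta_0$ depend only on $\Omega$, $r$, $s$, and the indices shown, and never on $p$, $q$, $V$, or $X$. The symbol $O(p^{-\infty})$ denotes a quantity bounded by $C_Mp^{-M}$ for every $M$. We put $\delta:=\Theta^{-1/4}$. Since $\Theta\le p$ and $q+d-p\le dp/\Theta$, for large $\Theta_0$ we have
\begin{equation}\label{eq:delta}
p^{-1/4}\le\delta\le\tfrac1{100},\qquad q+d\le(1+\delta/2)\,p .
\end{equation}

Markov's inequality on convex bodies \cite{W74} states that $\|\nabla u\|_{L^\infty}\le Ck^2\|u\|_{L^\infty}$ for $u\in\PP_k$. It implies the inverse estimate
\begin{equation}\label{eq:inverse}
\|u\|_{L^\infty}+\|u\|_t\le C_t\,(k+1)^{C_t}\|u\|\qquad\forall u\in\PP_k .
\end{equation}
We also use Hilbert's inequality: the matrix $\big(1/(i+j-1)\big)_{i,j\ge1}$ has norm $\pi$ on $\ell^2$.

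Next, we recall the Legendre operator of $\Omega$; see, e.g., \cite{DX14}. Let $G(x)=\operatorname{diag}(x)-xx^T$ on the unit simplex and $G(x)=\mathrm{Id}-xx^T$ on the unit ball, and define
\[
\LL u:=-\nabla\cdot(G\nabla u).
\]
The matrix $G$ is positive definite in $\Omega$ and annihilates the normal on $\partial\Omega$. Hence, $\LL$ is symmetric on $C^\infty(\overline\Omega)$. Moreover, $\LL-k(k+d)$ maps $\PP_k$ into $\PP_{k-1}$. Let $\Pi_k$ be the $L^2$ projection onto $\PP_k$, and let $\pi_k=\Pi_k-\Pi_{k-1}$. It follows that
\begin{equation}\label{eq:eig}
\pi_k\LL f=k(k+d)\,\pi_kf\qquad\forall f\in C^\infty(\overline\Omega).
\end{equation}
An affine change of variables preserves \eqref{eq:eig} and changes the Sobolev norms by bounded factors. We may therefore assume that $0\in\Omega$ and $G(0)=\mathrm{Id}$.

\section{Wave Packets}\label{sec:packets}

In this section, we make precise the statement that $V$ consists locally of the waves with frequency at most $p$.

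Let $\lambda:=\sqrt p$. Fix real functions $\chi,\phi\in C_c^\infty((-\pi,\pi)^d)$ such that $\int\chi^2=1$, $0\le\phi\le1$, and $\phi=1$ on the support of $\chi$. For $\theta\in C_c^\infty((-\pi,\pi)^d)$ and $\xi\in\R^d$, define the {\it wave packet}
\[
\theta_\xi(x):=\lambda^{d/2}\,\theta(\lambda x)\,e^{ip\,\xi\cdot x}.
\]
It is supported in $\Omega$ for large $p$, and $\|\theta_\xi\|=\|\theta\|_{L^2(\R^d)}$.

\begin{lemma}[Localization]\label{lem:loc}
Let $\theta\in\{\chi,\phi\}$.
\begin{itemize}
\item[(a)] If $|\xi|\ge1+\delta$ and $u\in\PP_q$, then $|(u,\theta_\xi)|\le C_M(p|\xi|)^{-M}\|u\|$ for every $M$.
\item[(b)] If $|\xi|\le1-\delta$, then $\|\theta_\xi-\Pi_p\theta_\xi\|_s=O(p^{-\infty})$.
\end{itemize}
\end{lemma}

\begin{proof}
In the variable $y=\lambda x$, the operator $p^{-2}\LL$ acts on the envelope $\theta$ as
\[
-(i\xi+\lambda^{-1}\nabla_y)\cdot G(y/\lambda)\,(i\xi+\lambda^{-1}\nabla_y).
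\]
Since $G(0)=\mathrm{Id}$, this equals $|\xi|^2+\lambda^{-1}R$. Here $R$ is a second order operator, and each derivative of its coefficients is $O(1+|\xi|^2)$ on $(-\pi,\pi)^d$. Put $\mu_k=k(k+d)/p^2$. Iterating $N$ times and using \eqref{eq:eig}, we get
\begin{equation}\label{eq:quasi}
\sum_{k\ge0}\big(\mu_k-|\xi|^2\big)^{2N}\|\pi_k\theta_\xi\|^2\le C_N\Big(\frac{1+|\xi|^2}{\lambda}\Big)^{2N}.
\end{equation}
By \eqref{eq:delta}, we also have $\lambda\delta\ge p^{1/4}$.

(a) For $k\le q$, \eqref{eq:delta} gives $\mu_k\le(1+\delta/2)^2$, so that $|\xi|^2-\mu_k\ge\delta|\xi|^2/3$. Thus, \eqref{eq:quasi} yields
\[
|(u,\theta_\xi)|\le\|u\|\,\|\Pi_q\theta_\xi\|\le C_Np^{-N/4}\|u\|.
\]
Integrating by parts $2M$ times and using \eqref{eq:inverse}, we also obtain
\[
|(u,\theta_\xi)|\le C_M(p|\xi|)^{-2M}p^{C_M}\|u\|.
\]
The geometric mean of these two bounds, with $N\ge4C_M$, proves (a).

(b) For $k>p$, we have $\mu_k-|\xi|^2\ge\delta\mu_k\ge\delta(k/p)^2$. Thus, \eqref{eq:quasi} gives $\|\pi_k\theta_\xi\|\le C_Np^{-N/4}(p/k)^{2N}$. By \eqref{eq:inverse}, for large $N$,
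\[
\sum_{k>p}\|\pi_k\theta_\xi\|_s\le C_N\,p^{C_s+1-N/4}.
\]
Since $N$ is arbitrary, (b) follows.
\end{proof}

We also need sums of packets over the lattice $Z:=\lambda^{-1}\mathbb Z^d$.

\begin{definition}
A function $\psi$ is an {\rm annular packet of size $\rho$} in either of the following cases:
\begin{itemize}
\item $\psi=\chi_\xi$ with $\frac12\le|\xi|\le2$, and $\rho=1$;
\item $\psi=\sum_{\eta\in Z}w(\eta)\phi_{\xi+\eta}$, where $w(\eta)=0$ unless $\frac12\le|\xi+\eta|\le2$, and $\rho=\|w\|_{\ell^2}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:annular}
An annular packet of size $\rho$ satisfies $\|\psi\|_{H^t(\R^d)}\le C_t\,p^t\rho$ for every $t\in\R$, and $\int\psi=O(p^{-\infty})\rho$.
\end{lemma}

\begin{proof}
Parseval's identity on the cube $(-\pi/\lambda,\pi/\lambda)^d$ gives $\|\psi\|\le C\rho$. The Fourier transform $\hat\psi(\zeta)$ is a combination of at most $C\lambda^d$ functions $\lambda^{-d/2}\hat\theta\big((\zeta-p\xi')/\lambda\big)$, with $\theta\in\{\chi,\phi\}$ and $\frac12\le|\xi'|\le2$. If $|\zeta|\notin[p/4,4p]$, the argument of $\hat\theta$ has modulus at least $c(p+|\zeta|)^{1/2}$. Hence, $|\hat\psi(\zeta)|\le C_M(p+|\zeta|)^{-M}\rho$ for these $\zeta$. Both claims follow.
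\end{proof}

\section{Stability}\label{sec:stability}

We measure the stability of $I$, modulo constant functions, by
\begin{equation}\label{eq:kappa}
\kappa:=\sup_{0\ne f\in H^s(\Omega)}\ \min_{\gamma\in\mathbb C}\ \frac{\|If-\gamma\|_r}{p^r\|f\|_{s,p}} .
\end{equation}
We first record what a bound on $\kappa$ gives.

\begin{lemma}\label{lem:bounds}
Suppose that $\kappa\le p$. Then
\begin{align}
\|If\|&\le p^{C}\|f\|_s&&\forall f\in H^s(\Omega),\label{eq:crude}\\
\|I\theta_\xi-\theta_\xi\|&=O(p^{-\infty})&&\text{if }|\xi|\le1-\delta,\ \theta\in\{\chi,\phi\},\label{eq:repro}\\
|(I\psi,\psi')|&\le C(1+\kappa)\rho\rho'&&\text{for annular packets of sizes }\rho,\rho'.\label{eq:bilinear}
\end{align}
\end{lemma}

\begin{proof}
Write $If=\gamma+v$ with $\|v\|_r\le\kappa p^r\|f\|_{s,p}$. Evaluating at a node gives $|\gamma|\le\|f\|_{L^\infty}+\|v\|_{L^\infty}$. By the Sobolev embedding and \eqref{eq:inverse}, $|\gamma|+\|v\|\le p^C\|f\|_s$. This proves \eqref{eq:crude}.

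Since $I$ reproduces $\PP_p$, we have $If-f=I(f-\Pi_pf)-(f-\Pi_pf)$. Thus, \eqref{eq:repro} follows from \eqref{eq:crude} and Lemma~\ref{lem:loc}(b).

Finally, take $f=\psi$. Since $\psi'$ is supported in $\Omega$,
\[
|(I\psi,\psi')|\le\|v\|_r\|\psi'\|_{H^{-r}(\R^d)}+|\gamma|\,\Big|\int\psi'\Big|,
\]
and Lemma~\ref{lem:annular} gives \eqref{eq:bilinear}.
\end{proof}

Next, we place frequencies on both sides of the unit sphere, along an arc. Let $m:=\lfloor\delta^{-1/2}\rfloor$. For $j=1,\dots,m$, set
\[
\vartheta_j=\frac{j}{4m},\qquad\omega_j=(\cos\vartheta_j,\sin\vartheta_j,0,\dots,0),\qquad\xi_j^\pm=(1\pm2\delta)\,\omega_j .
\]
For $\eta\in\R^d$, define the index sets
\[
\mathcal A(\eta)=\{i:|\xi_i^++\eta|<1+\delta\},\qquad
\mathcal B(\eta)=\{j:|\xi_j^-+\eta|>1-\delta\}.
\]
Let $\Gamma$ be the $m\times m$ matrix with $\Gamma_{ij}=1/|i-j|$ for $i\ne j$ and $\Gamma_{ii}=0$. Keeping only the terms with $|i-j|\le m/2$ shows that
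\begin{equation}\label{eq:sumGamma}
\sum_{i,j}\Gamma_{ij}\ge m\log(m/2).
\end{equation}
The following lemma is where curvature, and the assumption $d\ge2$, enter.

\begin{lemma}\label{lem:hilbert}
For every $\eta\in\R^d$, the submatrix of $\Gamma$ with rows $\mathcal A(\eta)$ and columns $\mathcal B(\eta)$ has spectral norm at most $27$.
\end{lemma}

\begin{proof}
Let $\eta'$ consist of the first two components of $\eta$, and write
\[
h_j:=\eta\cdot\omega_j=|\eta'|\cos(\vartheta_j-\vartheta_*).
\]
Expanding the squares gives $\mathcal A=\{i:h_i<\alpha\}$ and $\mathcal B=\{j:h_j>\beta\}$, where
\[
\alpha=-\frac{|\eta|^2+2\delta+3\delta^2}{2(1+2\delta)},\qquad
\beta=-\frac{|\eta|^2-2\delta+3\delta^2}{2(1-2\delta)} .
\]
We may assume that $\mathcal A\ne\emptyset$. Then $|\eta'|>-\alpha\ge|\eta|^2/3$, and therefore
\[
\alpha-\beta\le\frac{2\delta|\eta|^2}{1-4\delta^2}\le9\delta|\eta'| .
\]
Thus, for $j\in\mathcal A\cap\mathcal B$, the numbers $\cos(\vartheta_j-\vartheta_*)$ lie in an interval of length $9\delta$.

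The range $[0,\frac14]$ splits into at most two intervals on which $\cos(\cdot-\vartheta_*)$ is monotone. On each of them,
\[
|\cos(\vartheta-\vartheta_*)-\cos(\vartheta'-\vartheta_*)|\ge2|\vartheta-\vartheta'|^2/\pi^2 .
\]
Hence, in each interval, the angles $\vartheta_j$ with $j\in\mathcal A\cap\mathcal B$ differ by at most $7\sqrt\delta$. Their spacing is at least $\sqrt\delta/4$, so $\mathcal A\cap\mathcal B$ has at most $58$ elements. Each row of $\Gamma$ has Euclidean norm at most $\pi/\sqrt3$. The rows in $\mathcal A\cap\mathcal B$ therefore contribute at most $\pi\sqrt{58/3}$ to the norm.

The sets $\mathcal A\setminus\mathcal B$ and $\mathcal B$ are disjoint. They are a sublevel set and a superlevel set of $h$, so each is a union of at most two intervals of integers. The remaining rows thus form at most four blocks, each indexed by two disjoint intervals. By Hilbert's inequality, each block has norm at most $\pi$. The total is at most $4\pi+\pi\sqrt{58/3}<27$.
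\end{proof}

We can now prove the lower bound on which the rest of the paper depends.

\begin{theorem}[Instability of interpolation]\label{thm:stab}
Under Assumption~\ref{ass}, $\kappa\ge c\sqrt{\log\Theta}$.
\end{theorem}

\begin{proof}
We may assume that $\kappa\le p$, so that Lemma~\ref{lem:bounds} applies. For $1\le i,j\le m$ and $\eta\in Z$, define
\[
u_i:=I\chi_{\xi_i^+},\qquad
a_i(\eta):=(2\pi)^{-d}\big(u_i,\phi_{\xi_i^++\eta}\big),\qquad
b_j(\eta):=\big(I\phi_{\xi_j^-+\eta},\chi_{\xi_j^-}\big).
\]

{\it Step 1: an exact identity.}
On the cube $(-\pi/\lambda,\pi/\lambda)^d$, we have the Fourier series
\[
\phi(\lambda x)\,e^{-ip\,\xi_i^+\cdot x}\,u_i(x)=\sum_{\eta\in Z}a_i(\eta)\,\lambda^{d/2}e^{ip\,\eta\cdot x},
\]
which converges with all derivatives. Multiplying by $\phi(\lambda x)e^{ip\,\xi_j^-\cdot x}$ gives
\[
\phi(\lambda x)^2\,e^{ip(\xi_j^--\xi_i^+)\cdot x}\,u_i(x)=\sum_{\eta\in Z}a_i(\eta)\,\phi_{\xi_j^-+\eta}(x)\qquad\text{in }\overline\Omega .
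\]
At the nodes, $u_i=\chi_{\xi_i^+}$. Since $\phi^2\chi=\chi$, the left hand side agrees with $\chi_{\xi_j^-}$ on $X$. These two functions therefore have the same interpolant. Testing it with $\chi_{\xi_j^-}$ and using \eqref{eq:repro}, we obtain
\begin{equation}\label{eq:identity}
\sum_{\eta\in Z}a_i(\eta)\,b_j(\eta)=\big(I\chi_{\xi_j^-},\chi_{\xi_j^-}\big)=1+O(p^{-\infty}).
\end{equation}

{\it Step 2: removing negligible terms.}
By \eqref{eq:crude}, $\|u_i\|\le p^C$ and $|b_j(\eta)|\le p^C(1+|\eta|)^s$. If $i\notin\mathcal A(\eta)$, Lemma~\ref{lem:loc}(a) gives
\[
|a_i(\eta)|\le C_M\,p^{-M}(1+|\eta|)^{-M}
\]
for every $M$. These terms contribute $O(p^{-\infty})$ to \eqref{eq:identity}.

If $i\in\mathcal A(\eta)$, then $\delta<|\eta|\le3$. There are at most $C\lambda^d$ such $\eta\in Z$. If, in addition, $j\notin\mathcal B(\eta)$, then \eqref{eq:repro} gives
\[
b_j(\eta)=\int\chi(y)\,e^{i\lambda\eta\cdot y}\,dy+O(p^{-\infty})=O(p^{-\infty}),
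\]
because $\lambda|\eta|\ge p^{1/4}$. Since $|a_i(\eta)|\le p^C$, these terms are negligible as well. Hence, for large $\Theta_0$ and all $i,j$,
\begin{equation}\label{eq:half}
\operatorname{Re}\sum_{\eta\in Z:\ i\in\mathcal A(\eta),\ j\in\mathcal B(\eta)}a_i(\eta)\,b_j(\eta)\ge\frac12 .
\end{equation}

{\it Step 3: square sums.}
Let $Z_0$ be the finite set of $\eta\in Z$ for which both $\mathcal A(\eta)$ and $\mathcal B(\eta)$ are nonempty. Any two of the points $\xi_l^\pm$ are at distance at most $\frac14+4\delta$. Thus, $\frac12\le|\xi_l^\pm+\eta|\le2$ for all $\eta\in Z_0$ and all $l$. We have
\begin{align*}
\sum_{\eta\in Z_0}|a_i(\eta)|^2&=(2\pi)^{-d}\Big(I\chi_{\xi_i^+},\sum_{\eta\in Z_0}a_i(\eta)\phi_{\xi_i^++\eta}\Big),\\
\sum_{\eta\in Z_0}|b_j(\eta)|^2&=\Big(I\sum_{\eta\in Z_0}\overline{b_j(\eta)}\,\phi_{\xi_j^-+\eta},\ \chi_{\xi_j^-}\Big).
\end{align*}
The functions paired through $I$ on the right are annular packets. By \eqref{eq:bilinear},
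\begin{equation}\label{eq:squares}
\sum_{\eta\in Z_0}|a_i(\eta)|^2\le C(1+\kappa)^2,\qquad
\sum_{\eta\in Z_0}|b_j(\eta)|^2\le C(1+\kappa)^2 .
\end{equation}

{\it Step 4: summation.}
Multiply \eqref{eq:half} by $\Gamma_{ij}$ and sum over $i$ and $j$. Using \eqref{eq:sumGamma}, Lemma~\ref{lem:hilbert}, the Cauchy--Schwarz inequality, and \eqref{eq:squares}, we get
\begin{align*}
\frac m2\log\frac m2
&\le\sum_{\eta\in Z_0}\Big|\sum_{i\in\mathcal A(\eta)}\sum_{j\in\mathcal B(\eta)}\Gamma_{ij}\,a_i(\eta)\,b_j(\eta)\Big|\\
&\le27\sum_{\eta\in Z_0}\Big(\sum_i|a_i(\eta)|^2\Big)^{1/2}\Big(\sum_j|b_j(\eta)|^2\Big)^{1/2}
\le C\,m\,(1+\kappa)^2 .
\end{align*}
Since $m\ge\frac12\Theta^{1/8}$, the theorem follows once $\Theta_0$ is large enough.
\end{proof}

\begin{remark}
For tensor product polynomials on a cube, the admissible frequencies fill a box. If the $\xi_j^\pm$ are placed along one face, the shift $\eta$ to the opposite face has $\mathcal A(\eta)=\mathcal B(\eta)=\{1,\dots,m\}$. Lemma~\ref{lem:hilbert} then fails, which is consistent with the known results for Gauss--Lobatto nodes.
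\end{remark}

\section{Error Analysis}\label{sec:error}

The error of best approximation from $\PP_p$ in $H^r(\Omega)$ is at most $Cp^{r-s}\|f\|_s$. We now show that interpolation cannot attain this order.

\begin{theorem}\label{thm:error}
Let $0\le r\le s$ and $s>d/2$. Under Assumption~\ref{ass},
\[
E:=\sup_{0\ne f\in H^s(\Omega)}\frac{\|f-If\|_r}{\|f\|_s}\ \ge\ c\,p^{r-s}\sqrt{\log\Theta}.
\]
In particular, $E\ge c\,p^{r-s}\sqrt{\log p}$ for every unisolvent set for $\PP_p$ and all large $p$.
\end{theorem}

\begin{proof}
By \eqref{eq:GN},
\[
\|If\|_r\le\|f\|_r+E\|f\|_s\le\big(C+p^{s-r}E\big)\,p^r\|f\|_{s,p}.
\]
Thus, $\kappa\le C+p^{s-r}E$. We apply Theorem~\ref{thm:stab} and enlarge $\Theta_0$ to absorb $C$.
\end{proof}

The loss is also seen by a single function.

\begin{corollary}
For each $p$, let $I_p$ be interpolation onto $\PP_p$ at an arbitrary unisolvent set, and let $\varepsilon_p>0$ tend to zero. Then there is an $f\in H^s(\Omega)$ such that
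\[
\limsup_{p\to\infty}\frac{\|f-I_pf\|_r}{\varepsilon_p\,p^{r-s}\sqrt{\log p}}=\infty .
\]
\end{corollary}

\begin{proof}
This follows from Theorem~\ref{thm:error} and the uniform boundedness principle.
\end{proof}

\section{Low Order Preconditioners}\label{sec:prec}

In this section, $r\in\{0,1\}$, $|u|_0=\|u\|$, and $|u|_1=\|\nabla u\|$. The constants may also depend on the integer $n_0$ introduced next.

\subsection{Setting}

\begin{definition}
A quadratic form $\QQ$ has {\rm stencil size $n_0$} if $\QQ(f)=\sum_t|\ell_t(f)|^2$, where the sum is finite and each $\ell_t(f)$ is a linear combination of the values of $f$ at no more than $n_0$ nodes of $X$.
\end{definition}

Neither the coefficients nor the positions of these nodes are restricted. A lumped mass matrix has $n_0=1$. The stiffness and mass matrices of linear finite elements, on any triangulation with vertices in $X$, have $n_0=d+1$. More generally, any matrix assembled from positive semidefinite element matrices of size at most $n_0$ is of this form.

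We need the following property of Kergin interpolation \cite{K80,Mi80}. For $F\in C^k(\R^d)$ and any points $y_0,\dots,y_k$, the polynomial
\begin{equation}\label{eq:kergin}
P(y)=\sum_{l=0}^k\int_{\Sigma_l}D^lF\Big(y_0+\sum_{i=1}^lt_i(y_i-y_0)\Big)[y-y_0,\dots,y-y_{l-1}]\,dt
\end{equation}
agrees with $F$ at these points. Here $\Sigma_l$ is the unit simplex of $\R^l$. If all $|y_i|\le2$, the coefficients of $P$ are bounded by $C\|F\|_{C^k}$, however close together the points are.

\subsection{The condition number}

We first extend the upper bound in \eqref{eq:equiv} from polynomials to smooth functions.

\begin{lemma}\label{lem:extend}
Let $\QQ$ have stencil size $n_0$, and suppose that $\QQ(u)\le B|u|_r^2$ for all $u\in\PP_p$. Then, with $s=n_0+d$ and $p$ large,
\[
\QQ(f)\le CB\,p^{2r}\|f\|_{s,p}^2\qquad\forall f\in H^s(\Omega).
\]
\end{lemma}

\begin{proof}
We extend $f$ to $\R^d$ by an operator that is bounded on both $L^2$ and $H^s$ \cite{S70}. Put $D=2n_0$ and $R=2(1+\operatorname{diam}\Omega)$. Let $n$ be the largest odd integer with $2d(D+1)n\le p$, so that $n$ is comparable to $p$.

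The function $\sigma(\tau)=\sin(n\arcsin(\tau/n))/\tau$ is a polynomial of degree $n-1$. It satisfies $|\sigma|+|\sigma'|\le C/(1+|\tau|)$ for $|\tau|\le n/2$. On $[-1,1]$, $\sigma\ge\frac12$ and each derivative of $\sigma$ is bounded uniformly in $n$.

Cover $\overline\Omega$ by balls $U_z$ of radius $R/n$ that meet $\overline\Omega$ and have bounded overlap. Choose a subordinate partition of unity $\{\theta_z\}$ with $|\nabla^k\theta_z|\le C_kn^k$. Each $\ell_t$ vanishes on all but a bounded number of the functions $\theta_zf$. Hence,
\begin{equation}\label{eq:pu}
\QQ(f)\le C\sum_z\QQ(\theta_zf).
\end{equation}

Fix the center $z$, use the variable $y=n(x-z)/R$, and set $g(y)=\prod_{l=1}^d\sigma(y_l)^{D+1}$. For $|\nu|\le D$, the polynomial $g\,y^\nu$ belongs to $\PP_p$. The decay of $\sigma$ gives $|g\,y^\nu|_r^2\le Cn^{2r-d}$, and therefore
\begin{equation}\label{eq:peak}
\QQ(g\,y^\nu)\le CB\,n^{2r-d},\qquad|\nu|\le D .
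\end{equation}

Now fix $t$ as well. Call a node $\hat y$ of $\ell_t$ {\it near} if $|\hat y|\le2$ and {\it far} otherwise. Define
\[
W(y)=\prod_{\hat y\text{ far}}\Big(1-\frac{|y|^2}{|\hat y|^2}\Big).
\]
The coefficients of $W$ are bounded, and $gW\ge c$ for $|y|\le1$. Let $F=\theta_zf/(gW)$, extended by zero for $|y|>1$. In the variable $y$, we have $\|F\|_{C^{n_0}}\le CN_z$, where $N_z$ is the $C^{n_0}$ norm of $f$ on $\{|y|\le1\}$.

Let $P$ be the interpolant \eqref{eq:kergin} of $F$ at the near nodes, with $P=0$ if there are none. Then $gWP=\theta_zf$ at every node of $\ell_t$. The polynomial $WP$ has degree at most $D$, and its coefficients are bounded by $CN_z$. Thus,
\[
|\ell_t(\theta_zf)|^2\le CN_z^2\sum_{|\nu|\le D}|\ell_t(g\,y^\nu)|^2 .
\]
We sum over $t$, and then use \eqref{eq:peak} and the Sobolev embedding on the unit ball:
\[
\QQ(\theta_zf)\le CB\,n^{2r-d}N_z^2\le CB\,n^{2r}\sum_{k=0}^sn^{-2k}\|\nabla^kf\|_{L^2(U_z)}^2 .
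\]
Inserting this into \eqref{eq:pu} and applying \eqref{eq:GN} on $\R^d$ completes the proof.
\end{proof}

\begin{theorem}[No uniform spectral equivalence]\label{thm:prec}
Let Assumption~\ref{ass} hold, let $r\in\{0,1\}$, and let $\QQ$ have stencil size $n_0$. If $A>0$ and
\[
A\,|u|_r^2\le\QQ(u)\le B\,|u|_r^2\qquad\forall u\in V,
\]
then $B/A\ge c\log\Theta$. In particular, $B/A\ge c\log p$ when $V=\PP_p$.
\end{theorem}

\begin{proof}
Take $s=n_0+d$. Since $\QQ$ depends only on nodal values, $\QQ(If)=\QQ(f)$. By the Poincar\'e inequality (when $r=1$) and Lemma~\ref{lem:extend},
\[
\min_\gamma\|If-\gamma\|_r^2\le C|If|_r^2\le\frac CA\,\QQ(f)\le C\,\frac BA\,p^{2r}\|f\|_{s,p}^2 .
\]
Thus, $\kappa^2\le CB/A$, and Theorem~\ref{thm:stab} gives the result.
\end{proof}

We see from Theorem~\ref{thm:prec} that every nodal mass matrix of $\PP_p$ has condition number at least $c\log p$ after any diagonal scaling. The same bound holds, modulo constants, for the element stiffness matrix preconditioned by linear finite elements on any triangulation of the nodes. For enriched elements, a bound $B/A\le K$ forces $\Theta\le\max\{\Theta_0,e^{K/c}\}$. Hence, $q+1\ge(1+\varepsilon)p$, where $\varepsilon>0$ depends only on $K$, $n_0$, and $\Omega$.

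\section{Conclusions and Outlook}\label{sec:conclusions}

We have shown that neither the optimal interpolation estimate \eqref{eq:opt} nor the uniform equivalence \eqref{eq:equiv} holds on a simplex or a ball of dimension at least two, for any choice of nodes. Both results follow from the stability bound of Section~\ref{sec:stability}. Section~\ref{sec:error} turns it into a loss of $\sqrt{\log p}$ in the error, and Section~\ref{sec:prec} turns it into a condition number of at least $c\log p$. Adding polynomials of degree $p+o(p)$ does not remove either loss.

We have not proved matching upper bounds, and the best possible growth may be faster than logarithmic. Our theorems concern a single element without boundary conditions. They do not cover preconditioners that use more low order nodes than there are polynomial degrees of freedom. They also give no new bound for the Lebesgue constant, since the proof relies on square sums. A natural next step is to construct nodes on the triangle for which the condition number grows only like a power of $\log p$.

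\end{document}
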